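\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\crad}{\operatorname{CR}}
\newcommand{\CLE}{\ensuremath{\mathrm{CLE}_\kappa}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Conformal radii of CLE loops via a pure birth process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schramm, Sheffield and Wilson determined, for $8/3<\kappa<8$, the law of the
conformal radii of the nested \CLE\ loops around a fixed point. We give a short
proof of their theorem. Like them, we start from Sheffield's description of the
decrease in log conformal radius as the hitting time of a diffusion. One
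differentiation and a telescoping sum then show that this time is a sum of
independent exponential variables with rates
$$\frac{\kappa}{8}\Bigl[(n+1/2)^2-(1-4/\kappa)^2\Bigr],\qquad n=0,1,2,\dots.$$
The proof treats all $\kappa$ at once, and uses no hypergeometric functions,
local times or spectral theory.
\end{abstract}

\section{Introduction}

The conformal loop ensemble \CLE, introduced by Sheffield \cite{She}, is a
conformally invariant random family of loops in a simply connected domain
$D\subsetneq\mathbb{C}$. It is the expected scaling limit of the $O(n)$ loop
model with $n=-2\cos(4\pi/\kappa)$. Throughout this paper, $8/3<\kappa<8$.

Fix $z\in D$. Almost surely infinitely many loops surround $z$, and we list them
from the outside in as $L_1^z,L_2^z,\dots$. Write $A_k^z$ for the component of
$z$ in $D\setminus L_k^z$, with $A_0^z=D$. The \textbf{conformal radius} of a
simply connected domain $A\ni z$ is $\crad(A,z)=|\varphi'(0)|$, where $\varphi$
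maps the unit disk conformally onto $A$ and $\varphi(0)=z$. By the construction
of the ensemble, the increments
$$B_k^z=\log\crad(A_{k-1}^z,z)-\log\crad(A_k^z,z),\qquad k\ge1,$$
are independent and have a common law.

Working with the $O(n)$ model, Cardy and Ziff \cite{CZ} predicted the mean of this
law, and Kenyon and Wilson \cite{KW} predicted the law itself. The main theorem of
Schramm, Sheffield and Wilson \cite[Theorem~1]{SSW} verifies these predictions.

\begin{theorem}[Schramm--Sheffield--Wilson]\label{t.main}
Let $8/3<\kappa<8$, and write $f_\kappa$ for the density of the time that a
standard Brownian motion takes to go from $0$ to $\{\pm2\pi/\sqrt\kappa\}$. Each
$B_k^z$ has density
\begin{equation}\label{e.density}
-\cos(4\pi/\kappa)\,\exp\Bigl[\frac{(\kappa-4)^2}{8\kappa}\,x\Bigr]\,f_\kappa(x),
\qquad x>0.
\end{equation}
Moreover, whenever $\Re\lambda<1-\frac2\kappa-\frac{3\kappa}{32}$,
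\begin{equation}\label{e.mgf}
\E\bigl[e^{\lambda B_k^z}\bigr]=
\frac{-\cos(4\pi/\kappa)}{\cos\bigl(\pi\sqrt{(1-4/\kappa)^2+8\lambda/\kappa}\,\bigr)}\,.
\end{equation}
\end{theorem}

Our purpose is to give an elementary proof. We establish the theorem in the
following form, which Euler's product for the cosine converts into the one above.

\begin{theorem}\label{t.sum}
Let $8/3<\kappa<8$, and let $\xi_0,\xi_1,\dots$ be independent exponential
variables of mean one. Each $B_k^z$ has the law of
\begin{equation}\label{e.rates}
\sum_{n=0}^\infty\frac{\xi_n}{\alpha_n}\,,\qquad\text{where}\qquad
\alpha_n=\frac{\kappa}{8}\Bigl[(n+1/2)^2-(1-4/\kappa)^2\Bigr].
\end{equation}
\end{theorem}

The only fact about \CLE\ that we use is the one on which \cite{SSW} also rests.
It is Sheffield's result that $B_k^z$ is distributed as the time a certain
diffusion needs to cross $[0,2\pi]$ (Proposition~\ref{p.sheffield}). To each
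position of the diffusion we attach a negative binomial distribution on
$\{0,1,2,\dots\}$, whose mass escapes to infinity at the position $2\pi$. Averaged
over the diffusion, these distributions evolve like the law of a pure birth
process with rates $\alpha_n$. The crossing time therefore has the law of the
explosion time of that process, which is the sum \eqref{e.rates}.

The proof in \cite{SSW} computes the moment generating function from a
hypergeometric martingale. To carry the martingale through the singular endpoint
$0$, it finds the scale function from a second hypergeometric solution, expands
this function by a connection formula (with $\kappa=4$ set apart), and applies the
It\^o--Tanaka theorem. Gauss's summation theorem and the reflection formula for
$\Gamma$ then give the answer. None of these steps occurs here. Holden and
Lehmkuehler \cite{HL} found another proof for $\kappa\ne4$, based on Liouville
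quantum gravity. At $\kappa=4$ one can use the coupling with the Gaussian free
field instead; see Aru, Lupu and Sep\'ulveda \cite{ALS}. Miller and Werner
\cite{MW} discuss direct martingale derivations of other CLE formulas.

The idea of comparing with a birth process is not new. That the passage times of
birth-and-death chains are sums of exponentials goes back to Karlin and McGregor
\cite{KM}. Kent \cite{Kent} obtained the analogue for diffusions from
Sturm--Liouville theory and Hadamard factorization, and Qian \cite{Qian} has
applied his results to SLE. Diaconis and Miclo \cite{DM} and Swart \cite{Swart}
explained the result for chains by intertwining with a pure birth process. The
argument closest to ours is due to Hudec \cite{Hudec}, who intertwined a reflected
Wright--Fisher diffusion with an explosive birth process by means of the geometric
weights $(1-x^2)x^{2n}$. Our weights are a negative binomial analogue of his,
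adapted to the CLE diffusion. We need neither his semigroups nor his coupling, and
no result from these papers is used below.

\section{Diffusions and birth processes}

\subsection{The hitting time}

Let $W_t$ be a standard Brownian motion. Sheffield's diffusion is a continuous
process $\theta_t\in[0,2\pi]$, adapted to the filtration of $W$ and started at
$\theta_0=0$, which almost surely has two properties:
\begin{enumerate}
\item[(a)] the set $\{t:\theta_t\in\{0,2\pi\}\}$ has zero Lebesgue measure;
\item[(b)] on every time interval during which $0<\theta_t<2\pi$,
$$d\theta_t=\frac{\kappa-4}{2}\cot(\theta_t/2)\,dt+\sqrt\kappa\,dW_t\,,$$
in the sense that $\theta_t-\sqrt\kappa\,W_t$ has derivative
$\frac{\kappa-4}{2}\cot(\theta_t/2)$ there.
\end{enumerate}
It arises as the angle between the driving point and the force point of the radial
$\mathrm{SLE}_\kappa(\kappa-6)$ that explores the ensemble towards $z$. Put
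$T=\inf\{t:\theta_t=2\pi\}$. We do not assume that $T$ is finite.

\begin{proposition}[{Sheffield \cite[Section~4.4]{She}}]\label{p.sheffield}
For $8/3<\kappa<8$, $z\in D$ and $k\ge1$, the variables $B_k^z$ and $T$ have the
same law.
\end{proposition}

We will find the law of $T$ from (a) and (b) alone. For functions on $(0,2\pi)$,
write
$$\G f(\theta)=\frac\kappa2\,f''(\theta)+\frac{\kappa-4}{2}\cot(\theta/2)\,f'(\theta).$$

\subsection{Negative binomial weights}

Set $p=4/\kappa-1/2$. The assumption $8/3<\kappa<8$ says exactly that $0<p<1$, and
the rates in \eqref{e.rates} become
$$\alpha_n=\frac\kappa8\,(n+p)(n+1-p)>0.$$
With the coordinate $y=\sin^2(\theta/4)\in[0,1]$, which also appears in
\cite{SSW}, define
$$h_n(\theta)=w_n\,y^n(1-y)^p,\qquad
w_0=1,\qquad w_n=\frac{p(p+1)\cdots(p+n-1)}{n!}\,.$$
These functions are nonnegative and continuous on $[0,2\pi]$. They are smooth on
$[0,2\pi)$, and $h_n'(0)=0$ because $y'(0)=0$. From their definition and the
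binomial series $\sum_nw_ny^n=(1-y)^{-p}$, valid for $y<1$, we get
\begin{equation}\label{e.weights}
h_n(0)=\one_{n=0},\qquad h_n(2\pi)=0,\qquad
\sum_{n=0}^\infty h_n(\theta)=\one_{\theta<2\pi}\,.
\end{equation}
Here and below, a term containing $h_{-1}$ or $y^{-1}$ is to be omitted.

\begin{lemma}\label{l.birth}
On $(0,2\pi)$ we have $\G h_n=\alpha_{n-1}h_{n-1}-\alpha_nh_n$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Since $1-2y=\cos(\theta/2)$, we have $(y')^2=y(1-y)/4$, $y''=(1-2y)/8$ and
$y'\cot(\theta/2)=(1-2y)/4$. Hence
$$\tfrac8\kappa\,\G=y(1-y)\,\partial_y^2+(1-p)(1-2y)\,\partial_y\,.$$
For a smooth function $g(y)$, the product rule gives
$$\tfrac8\kappa\,\G\bigl[(1-y)^pg\bigr]
=(1-y)^p\bigl[\,y(1-y)\,g''+(1-p-2y)\,g'-p(1-p)\,g\,\bigr].$$
For $g=y^n$ the bracket on the right equals $n(n-p)\,y^{n-1}-(n+p)(n+1-p)\,y^n$.
Multiply by $\frac\kappa8w_n$, and note that $nw_n=(n-1+p)\,w_{n-1}$ gives
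$\frac\kappa8\,n(n-p)\,w_n=\alpha_{n-1}w_{n-1}$.
\end{proof}

\noindent\textbf{Remark:} For $n=0$ the lemma says that $\cos^{2p}(\theta/4)$ is a
positive eigenfunction of $\G$. Lawler, Schramm and Werner \cite{LSW} used an
eigenfunction of this kind to find the percolation one-arm exponent $5/48$, which
is the value of $\alpha_0$ at $\kappa=6$.

\subsection{Reflection at zero}

Property (b) gives no equation at the times when $\theta_t=0$. A cutoff shows that
these times are harmless for test functions with $f'(0)=0$.

\begin{lemma}\label{l.dynkin}
Let $f$ be continuous on $[0,2\pi]$ and $C^2$ on $[0,2\pi)$. Suppose that $f'(0)=0$
and that $\G f$ is bounded on $(0,2\pi)$. Then for every $t\ge0$,
\begin{equation}\label{e.dynkin}
\E f(\theta_{t\wedge T})=f(0)+\E\int_0^{t\wedge T}\G f(\theta_r)\,dr.
\end{equation}
\end{lemma}

\begin{proof}
By (a), the integrand is defined for almost every $r$. We may assume $f(0)=0$. It
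suffices to prove \eqref{e.dynkin} with $T$ replaced by the hitting time $\tau$ of
a level $b\in(0,2\pi)$, since $\tau\uparrow T$ as $b\uparrow2\pi$ and bounded
convergence applies.

Suppose first that $f$ vanishes on $[0,2\eps]$, where $0<2\eps<b$. Cut
$[0,t\wedge\tau]$ at the successive stopping times at which $\theta$ rises to
$2\eps$ and falls back to $\eps$. By continuity there are finitely many pieces. On
the rising pieces $\theta\le2\eps$, so $f$, $f'$ and $f''$ vanish along the path.
On the others $\theta\in[\eps,b]$, so (b) allows us to use It\^o's formula. Adding
the pieces,
$$f(\theta_{t\wedge\tau})=\int_0^{t\wedge\tau}\G f(\theta_r)\,dr
+\sqrt\kappa\int_0^{t\wedge\tau}f'(\theta_r)\,dW_r\,.$$
The last integrand is bounded, so taking expectations gives the claim.

In general, apply this to $f_\eps(\theta)=\chi(\theta/\eps)f(\theta)$, where $\chi$
is smooth, equal to $0$ on $[0,2]$, and equal to $1$ on $[3,\infty)$. For
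$j=0,1,2$, we have $f^{(j)}(\theta)=O(\theta^{2-j})$ on $(0,b]$, while the $j$th
derivative of $\theta\mapsto\chi(\theta/\eps)$ is $O(\theta^{-j})$ uniformly in
$\eps$. So $f_\eps^{(j)}(\theta)=O(\theta^{2-j})$ uniformly in $\eps$. As
$\cot(\theta/2)=O(1/\theta)$ on $(0,b]$, the functions $\G f_\eps$ are uniformly
bounded there. When $\eps\to0$, we have $f_\eps\to f$ on $[0,b]$ and
$\G f_\eps\to\G f$ on $(0,b]$. The claim for $f$ follows from (a) and bounded
convergence.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t.sum}]
Let $u_n(t)=\E h_n(\theta_{t\wedge T})$, a bounded continuous function of $t$. By
\eqref{e.weights},
\begin{equation}\label{e.survival}
u_n(0)=\one_{n=0},\qquad\sum_{n=0}^\infty u_n(t)=\Pr[T>t].
\end{equation}
Lemma~\ref{l.birth} shows that $\G h_n$ is bounded, so Lemma~\ref{l.dynkin} applies
to $h_n$. Because $h_n(\theta_r)\one_{r<T}=h_n(\theta_{r\wedge T})$, the two lemmas
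give
$$u_0'=-\alpha_0u_0,\qquad u_n'=\alpha_{n-1}u_{n-1}-\alpha_nu_n\quad(n\ge1).$$
These are the forward equations of the pure birth process with rates $\alpha_n$. To
solve them, fix $s>0$ and put $P_n=\alpha_n\int_0^\infty e^{-st}u_n(t)\,dt$, with
$P_{-1}=1$. Their Laplace transforms read
$$\frac{s}{\alpha_n}\,P_n=P_{n-1}-P_n\quad(n\ge0),\qquad\text{so that}\qquad
P_n=\prod_{j=0}^n\frac{\alpha_j}{\alpha_j+s}\,.$$
By \eqref{e.survival} and monotone convergence,
$$1-\E\bigl[e^{-sT}\bigr]=s\int_0^\infty e^{-st}\Pr[T>t]\,dt
=\sum_{n=0}^\infty(P_{n-1}-P_n)
=1-\prod_{j=0}^\infty\frac{\alpha_j}{\alpha_j+s}\,.$$
The product is the Laplace transform of the sum \eqref{e.rates}, which is almost
surely finite since $\sum_n1/\alpha_n<\infty$. So $T$ has the law of that sum, and
by Proposition~\ref{p.sheffield} so does $B_k^z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Write $\nu=1-4/\kappa$, so that $\cos\pi\nu=-\cos(4\pi/\kappa)$. Note that
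$\alpha_0=1-\frac2\kappa-\frac{3\kappa}{32}$. For $\Re\lambda<\alpha_0$,
Theorem~\ref{t.sum} and Euler's product
$\cos\pi x=\prod_{n\ge0}\bigl(1-x^2/(n+\frac12)^2\bigr)$ give
$$\E\bigl[e^{\lambda B_k^z}\bigr]
=\prod_{n=0}^\infty\frac{\alpha_n}{\alpha_n-\lambda}
=\prod_{n=0}^\infty\frac{1-\nu^2/(n+\frac12)^2}{1-(\nu^2+8\lambda/\kappa)/(n+\frac12)^2}
=\frac{\cos\pi\nu}{\cos\bigl(\pi\sqrt{\nu^2+8\lambda/\kappa}\,\bigr)}\,.$$
(The first equality holds by monotone convergence for real $\lambda$, and then by
dominated convergence for complex $\lambda$.) This is \eqref{e.mgf}.

Now let $c=\kappa\nu^2/8=(\kappa-4)^2/(8\kappa)$ and $a\ge0$. Stopping the
martingale $e^{-at}\cosh(\sqrt{2a}\,W_t)$ when $|W_t|$ reaches $2\pi/\sqrt\kappa$
shows that $\int_0^\infty e^{-ax}f_\kappa(x)\,dx=1/\cosh(\pi\sqrt{8a/\kappa})$.
Thus \eqref{e.mgf} at $\lambda=-a-c$ says
$$\E\bigl[e^{-aB_k^z}\,e^{-cB_k^z}\bigr]
=\cos(\pi\nu)\int_0^\infty e^{-ax}f_\kappa(x)\,dx\qquad\text{for all }a\ge0.$$
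A finite measure on $[0,\infty)$ is determined by its Laplace transform. Hence
$$e^{-cx}\Pr[B_k^z\in dx]=\cos(\pi\nu)\,f_\kappa(x)\,dx,$$
which is \eqref{e.density}.
\end{proof}

\noindent\textbf{Remark:} Theorem~\ref{t.sum} also gives the tail of $B_k^z$
directly. With $R=\sum_{n\ge1}\xi_n/\alpha_n$, we have
$\Pr[B_k^z>t]=\E\min\{1,e^{-\alpha_0(t-R)}\}$, and therefore
$$e^{-\alpha_0t}\le\Pr[B_k^z>t]\le
e^{-\alpha_0t}\prod_{n=1}^\infty\frac{\alpha_n}{\alpha_n-\alpha_0}\,,\qquad t\ge0.$$
This is the estimate from which a covering argument in \cite{SSW} derives the
expectation dimension $2-\alpha_0$ of the gasket.

\section{Open problems}

The authors of \cite{SSW} asked why the density \eqref{e.density} should be a
reweighted Brownian exit density. Theorem~\ref{t.sum} gives an answer at the level
of distributions. The Brownian exit time is a sum of independent exponentials with
rates $\frac\kappa8(n+\frac12)^2=\alpha_n+c$, and lowering every rate by $c$
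reweights the law of such a sum by a multiple of $e^{cx}$. We do not know a
geometric answer. Can the summands $\xi_n/\alpha_n$ be realized naturally in terms
of the loop ensemble?

The law of the electrical thickness of the loops, also asked for in \cite{SSW}, has
since been computed by Ang, Cai, Sun and Wu \cite{ACSW} using Liouville quantum
gravity. We do not know whether it too can be obtained from a birth process.

\begin{thebibliography}{ACSW24}

\bibitem[ACSW24]{ACSW} M.~Ang, G.~Cai, X.~Sun and B.~Wu.
SLE loop measure and Liouville quantum gravity. arXiv:2409.16547.

\bibitem[ALS20]{ALS} J.~Aru, T.~Lupu and A.~Sep\'ulveda.
Extremal distance and conformal radius of a $\mathrm{CLE}_4$ loop. arXiv:2004.13570.

\bibitem[CZ03]{CZ} J.~Cardy and R.~M.~Ziff.
Exact results for the universal area distribution of clusters in percolation,
Ising, and Potts models. \emph{J. Stat. Phys.} 110:1--33, 2003.

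\bibitem[DM09]{DM} P.~Diaconis and L.~Miclo.
On times to quasi-stationarity for birth and death processes.
\emph{J. Theoret. Probab.} 22:558--586, 2009.

\bibitem[HL22]{HL} N.~Holden and M.~Lehmkuehler.
Liouville quantum gravity weighted by conformal loop ensemble nesting statistics.
arXiv:2204.09905.

\bibitem[Hud17]{Hudec} T.~Hudec.
Intertwining of the Wright--Fisher diffusion. arXiv:1701.05418.

\bibitem[KM59]{KM} S.~Karlin and J.~McGregor.
Coincidence properties of birth and death processes.
\emph{Pacific J. Math.} 9:1109--1140, 1959.

\bibitem[Ken80]{Kent} J.~T.~Kent.
Eigenvalue expansions for diffusion hitting times.
\emph{Z. Wahrsch. Verw. Gebiete} 52:309--319, 1980.

\bibitem[KW04]{KW} R.~Kenyon and D.~B.~Wilson.
Unpublished work, 2004, as reported in \cite{SSW}.

\bibitem[LSW02]{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner.
One-arm exponent for critical 2D percolation.
\emph{Electron. J. Probab.} 7, no.~2, 2002.

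\bibitem[MW26]{MW} J.~Miller and W.~Werner.
On the direct SLE-martingale approach to the integrability of Conformal Loop
Ensembles. arXiv:2610.31648.

\bibitem[Qia19]{Qian} W.~Qian.
Generalized disconnection exponents. arXiv:1901.05436.

\bibitem[SSW09]{SSW} O.~Schramm, S.~Sheffield and D.~B.~Wilson.
Conformal radii for conformal loop ensembles.
\emph{Comm. Math. Phys.} 288:43--53, 2009. arXiv:math/0611687.

\bibitem[She09]{She} S.~Sheffield.
Exploration trees and conformal loop ensembles.
\emph{Duke Math. J.} 147:79--129, 2009. arXiv:math/0609167.

\bibitem[Swa11]{Swart} J.~M.~Swart.
Intertwining of birth-and-death processes. \emph{Kybernetika} 47:1--14, 2011.

\end{thebibliography}

\end{document}
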